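\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Faus}{\mathcal{F}_{\mathrm{aus}}}
\DeclareMathOperator{\vc}{vec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Anisotropic Undersampling by Counting Roots,\\
with Applications to Finite-$N$ Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Monajemi and Donoho proved that sparse recovery from complete lines of Fourier samples is equivalent to sparse recovery from a block-diagonal measurement matrix. We give a one-paragraph proof. The Fourier samples on a line are the values of a polynomial, and the block-diagonal measurements are its coefficients. The same argument covers every dimension, complex or hypercomplex data, and arbitrary constraints on the coefficients.

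We also give a short, self-contained proof of their formula for the displacement of the finite-$N$ phase transition. One monotone ratio of coin-tossing probabilities replaces their four lemmas on binomial probabilities and the normal approximation.
\end{abstract}

{\bf keywords:} Compressed Sensing, Block Diagonal Measurements, Phase Transitions.

\section{Introduction}

\subsection{Background}

Compressed sensing recovers a structured object with $N$ entries from $n<N$ linear measurements, typically by minimizing the $\ell_1$ norm over all objects that fit the data. In magnetic resonance the measurements are Fourier coefficients, and the instrument delivers them a whole line at a time \cite{LDP}. Monajemi and Donoho \cite{MD} call the resulting schemes {\it anisotropic}. They analyze such schemes by converting them into block-diagonal ones.

\subsection{Anisotropic Undersampling}

Let $\omega=e^{2\pi\bi/M}$. An array $x\in\bC^{M\times M}$ has Fourier transform
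\[
\hat x(k_0,k_1)=\sum_{t_0,t_1=0}^{M-1}x(t_0,t_1)\,\omega^{k_0t_0+k_1t_1}.
\]
Neither the normalization nor the sign of the exponent affects anything below. Choose a set $\cK\subset\{0,\dots,M-1\}$ of $m$ frequencies. The anisotropic measurements of $x$ are
\[
\Faus(x)=\bigl(\hat x(k_0,k):\ 0\le k_0<M,\ k\in\cK\bigr).
\]

\subsection{Block Diagonal Undersampling}

Alternatively, cut $x$ into the slices $x^{(b)}=x(b,\cdot)$ and measure each slice with the $m\times M$ partial Fourier matrix $F=(\omega^{kt})_{k\in\cK,\,0\le t<M}$. With
\begin{equation}\label{eq:A}
\vc(x)=[\,x^{(0)}\mid\cdots\mid x^{(M-1)}\,],\qquad A=\mathrm{diag}(F,\dots,F),
\end{equation}
these measurements are $A\vc(x)$.

\subsection{This paper's contribution}

The main theorem of \cite{MD}, Theorem 3.1 there, says that the two experiments lead to the same $\ell_1$ problem. It is Theorem \ref{thm:main} here. Our proof uses a single fact: a nonzero polynomial of degree less than $M$ has fewer than $M$ roots. It does not depend on any other section of this paper. The same fact gives the hypercomplex version \cite[Theorem 7.1]{MD}, for which \cite{MD} provides an outline; see Theorem \ref{thm:multi}.

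The principal quantitative result of \cite{MD}, Lemma 2.6 there, locates the phase transition for coefficients in $[0,1]$. We prove it from first principles as Theorem \ref{thm:pt}, for a wider range of block counts. Two of the statements that accompany it in \cite{MD} need adjusted hypotheses, which we supply in Sections \ref{sec:prob} and \ref{sec:fourier}. Neither adjustment concerns the main theorem.

\subsection{Relation to Previous Work}

There are two proofs of the equivalence in \cite{MD}. The first computes a Gram matrix, finds its eigenvectors, and reduces its rank by a singular value decomposition. The second, which is the shortest complete proof we know of, factors the transform, commutes selection past one factor, and constructs an isometry $T$ with $\Faus=T\circ A\circ\vc$.

The idea behind that second proof is familiar in MR imaging, where a transform along the readout direction is routinely used to split a reconstruction into slices \cite{Murphy,Wang}. Bigot, Boyer and Weiss \cite{BBW} likewise write line sampling as a Kronecker product. We claim no credit for this decoupling, and our root count is an elementary form of the injectivity of the readout transform. The saving is that we only compare feasible sets. This requires no inverse transform, orthogonality relation or identity between operators.

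The exact probabilities in Section \ref{sec:pt} go back to Wendel \cite{Wendel}, and we derive them by the classical recursion of Schl\"afli, as presented by Cover \cite{Cover}. Donoho and Tanner \cite{DT} connected them with recovery in the cube, and Mao \cite{Mao} used them for binary signals. Their behavior in the central limit range is studied in \cite{GKT}. The estimate needed here lies further into the tail. It is a classical moderate deviation estimate \cite[Chapter VII]{Feller}, which we prove directly.

\section{Finite-$N$ Phase Transitions for Block Diagonal Measurements}\label{sec:pt}

\subsection{The convex optimization problem}

In this section $A$ is block-diagonal, with $B$ real $m\times M$ blocks, equal or distinct. We assume $m<M$ and that each block is in {\it general position}: any $m$ of its columns are linearly independent. Put $N=BM$ and $r=M-m$. Given $\bx_0\in[0,1]^N$, consider
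\[
(P_{1,[0,1]})\qquad \min\|\bx\|_1\quad\text{subject to}\quad A\bx=A\bx_0,\quad \bx\in[0,1]^N .
\]

\begin{dfn}\label{dfn:model}
Let $0\le\ell<M$. The random object $\bx_0$ is {\it $\ell$-regular} if each of its blocks has exactly $\ell$ entries in $(0,1)$ and, conditionally on $A$ and on the positions and values of those entries, all remaining entries are independent and uniform on $\{0,1\}$. We write $Q(\ell)$ for the probability that $\bx_0$ is the unique solution of $(P_{1,[0,1]})$.
\end{dfn}

\subsection{Finite-$N$ Success Probabilities}\label{sec:prob}

Let $\tau$ be the number of fair coin tosses needed to obtain $r$ heads. For $s\ge1$ put
\[
P_{r,s}=\Pr\{\tau\ge s\}=2^{-(s-1)}\sum_{j=0}^{r-1}\binom{s-1}{j}.
\]

\begin{lem}\label{lem:Q} {\bf (Success probability.)}
For an $\ell$-regular object,
\begin{equation}\label{eq:Q}
(1-P_{r,M-\ell})^B\ \le\ Q(\ell)\ \le\ (1-P_{r,M-\ell+1})^B .
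\end{equation}
\end{lem}

\begin{proof}
See Appendix \ref{app:Q}.
\end{proof}

The analysis in \cite{MD} takes $Q(\ell)$ to be the left side of (\ref{eq:Q}), quoting that formula under an exchangeability hypothesis. Exchangeability alone is not enough. For $A=(1\ \,1)$ the object $\bx_0=0$ is always recovered, while the formula gives $1/2$. This is why Definition \ref{dfn:model} asks for symmetry between $0$ and $1$. The next theorem uses only (\ref{eq:Q}), so it applies both to the formula of \cite{MD} and to the success probability just defined.

\subsection{Finite-$N$ Phase Transition Location}

Fix $q^*\in(0,1)$ and let $\ell^*$ be the largest $\ell$ with $Q(\ell)\ge q^*$. The phase transition is located at $\epsilon^*=\ell^*/M$. Choosing the integer on the other side of the crossing would change this by only $1/M$. In \cite{MD}, $q^*=1/2$ for one block and $q^*=1-1/e$ for many.

\begin{thm}\label{thm:pt} {\bf (Displacement of the transition.)}
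Let $M\to\infty$, with $\delta=m/M$ tending to a limit in $(1/2,1)$. Let $Q$ be any function satisfying (\ref{eq:Q}).
\begin{itemize}
\item[(a)] If $B=1$ and $q^*=1/2$, then $\epsilon^*=2\delta-1+O(1/M)$.
\item[(b)] If $B\to\infty$ and $\log B=o(M)$, then for every fixed $q^*\in(0,1)$,
\[
\epsilon^*=2\delta-1-\sqrt{2(1-\delta)}\,\gamma+o(\gamma),\qquad \gamma=\sqrt{2\log(B)/M}.
\]
\end{itemize}
\end{thm}

\begin{proof}
See Appendix \ref{app:pt}.
\end{proof}

Taking $B=M$ in (b) gives, together with (a), Lemma 2.6 of \cite{MD}. As in the derivation there, $\delta$ in the leading term is the actual ratio $m/M$.

\section{Equivalence with Anisotropic Undersampling}

We return to the matrix $A$ of (\ref{eq:A}).

\begin{thm}\label{thm:main} {\bf (Anisotropic and block-diagonal undersampling are equivalent.)}
Let $M$ and $\cK$ be arbitrary, let $\bX\subset\bC$, and let $x_0\in\bX^{M\times M}$. The problems
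\begin{align*}
(P^{\mathrm{aus}}_{1,\bX})\qquad &\min\|x\|_1\quad\text{subject to}\quad \Faus(x)=\Faus(x_0),\quad x\in\bX^{M\times M},\\
(P_{1,\bX})\qquad &\min\|\bx\|_1\quad\text{subject to}\quad A\bx=A\vc(x_0),\quad \bx\in\bX^{M^2},
\end{align*}
have the same value, and $\vc$ is a bijection between their solution sets. Here $\|\cdot\|_1$ is the sum of the moduli of the entries.
\end{thm}

\begin{proof}
Put $h=x-x_0$, and for each $k\in\cK$ let
\[
p_k(z)=\sum_{b=0}^{M-1}\Bigl(\,\sum_{t=0}^{M-1}h(b,t)\,\omega^{kt}\Bigr)z^b .
\]
The coefficients of these polynomials are the entries of $A\vc(h)$. Their values at $1,\omega,\dots,\omega^{M-1}$ are the entries of $\Faus(h)$. A polynomial of degree less than $M$ vanishes at $M$ distinct points exactly when all its coefficients vanish. Hence $x$ is feasible for the first problem exactly when $\vc(x)$ is feasible for the second. Since $\vc$ merely relists the entries, the objectives agree too.
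\end{proof}

The cases $\bX=\bC$ and $\bX=[0,1]$ are Theorem 3.1 and Corollary 3.2 of \cite{MD}.

The proof also shows how little is required of the exhaustive axis. We could sample $p_k$ at any $M$ or more distinct complex points, chosen differently for each $k$. The theorem therefore persists for oversampled or unevenly spaced readouts, and for readouts that shift from line to line, where the measurement matrix need not be a Kronecker product.

\section{Stylized Application to MR Imaging}\label{sec:fourier}

To combine Theorems \ref{thm:pt} and \ref{thm:main}, we must count {\it real} measurements. For a real slice, the Fourier coefficient at $k$ determines the one at $-k$. The relevant number is thus
\[
m'=\#\bigl(\cK\cup(-\cK)\bigr),
\]
with frequencies taken modulo $M$.

\begin{cor}\label{cor:fourier} {\bf (Offset from Gaussian undersampling.)}
Let $M\to\infty$ through primes, with $\delta'=m'/M$ tending to a limit in $(1/2,1)$. Let $\epsilon_{\mathrm{aus}}$ be the transition of $(P^{\mathrm{aus}}_{1,[0,1]})$ for regular objects. Let $\epsilon_W$ be the single-block transition for a real i.i.d.\ Gaussian matrix of size $m'M\times M^2$. Then
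\[
\epsilon_W-\epsilon_{\mathrm{aus}}\sim\sqrt{2(1-\delta')}\,\sqrt{2\log(M)/M}.
\]
\end{cor}

\begin{proof}
We use Chebotar\"ev's theorem: for prime $M$, every square submatrix of $(\omega^{kt})_{0\le k,t<M}$ is invertible \cite{Tao}. So the rows indexed by $\cK\cup(-\cK)$ have a complex null space of dimension $M-m'$, in which every nonzero vector has more than $m'$ nonzero entries. This space is closed under conjugation. Its real vectors therefore form a real space of dimension $M-m'$, and they are exactly the real null vectors of $F$.

On real vectors, then, $F$ imposes the same constraints as a real $m'\times M$ matrix in general position. By Theorem \ref{thm:main} and Lemma \ref{lem:Q}, Theorem \ref{thm:pt}(b) gives $\epsilon_{\mathrm{aus}}$, with $m'$ in place of $m$ and $B=M$. The Gaussian matrix is almost surely in general position, so part (a) gives $\epsilon_W=2\delta'-1+O(M^{-2})$.
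\end{proof}

For symmetric $\cK$ this is the formula of \cite[Corollary 3.5]{MD}. Corollaries 3.4 and 3.5 there are stated with $m$ for all $\cK$, but in general $m'$ is needed. For instance, when $M=3$ and $\cK=\{0,1\}$ the data determine every real image, although $m<M$.

\section{Stylized Application to MR Spectroscopy}

Spectroscopy uses the hypercomplex algebra $\bH_d$, the commutative real algebra generated by $\bi_0,\dots,\bi_{d-1}$ subject to $\bi_j^2=-1$ \cite{MDHS}. To treat imaging at the same time, let $\cA$ be either $\bH_d$ or $\bC$; in the latter case every $\bi_j$ is $\bi$. Put $\omega_j=\cos(2\pi/T_j)+\bi_j\sin(2\pi/T_j)$. An $\cA$-valued array of size $T_0\times\cdots\times T_{d-1}$ has transform
\[
\hat x(k)=\sum_t x(t)\prod_{j=0}^{d-1}\omega_j^{k_jt_j}.
\]

Let $\Faus$ sample the first $d_e$ frequency coordinates exhaustively, and the remaining ones on a set $\cK$ of tuples. Let $F$ be the transform in the remaining coordinates, restricted to $\cK$. Fixing the first $d_e$ indices of $x$ at $b=(b_0,\dots,b_{d_e-1})$ gives a slice $x^{(b)}$. Define $\vc(x)$ and $A$ from these slices and $F$ as in (\ref{eq:A}).

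\begin{thm}\label{thm:multi} {\bf (Any dimension, complex or hypercomplex.)}
The conclusion of Theorem \ref{thm:main} holds in this setting, for every $\bX\subset\cA$ and every choice of norm on the individual entries.
\end{thm}

\begin{proof}
See Appendix \ref{app:multi}.
\end{proof}

The case $\cA=\bH_d$, $d_e=1$ is Theorem 7.1 of \cite{MD}.

Suppose all sides equal $T\to\infty$, and that both $d_e$ and $d_r=d-d_e$ are positive. There are then $B=N^{d_e/d}$ blocks of length $M=N^{d_r/d}$. For real blocks of these sizes in general position, and $\delta$ as in Theorem \ref{thm:pt}, part (b) of that theorem reads
\[
(2\delta-1)-\epsilon^*\ \sim\ \sqrt{\frac{4\,(d_e/d)(1-\delta)\log N}{N^{d_r/d}}},
\]
which is the formula of \cite[Corollary 8.1]{MD}.

\section{Limitations of This Work}

\begin{enumerate}
\item {\it Noise.} Like the theorem of \cite{MD}, Theorem \ref{thm:main} concerns exact constraints. The isometry constructed in \cite{MD} also preserves Euclidean residuals, which a root count does not show.
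\item {\it Other coefficient sets.} The equivalence holds for every $\bX$, but we locate the transition only for $[0,1]$. The offset formulas for $\bR_+$, $\bR$ and $\bC$ are supported in \cite{MD} by experiment, and we do not prove them.
\end{enumerate}

\section{Conclusion}

Anisotropic and block-diagonal undersampling record the same polynomials, one through their values and the other through their coefficients. This proves their equivalence in every dimension. For bounded coefficients, the transition occurs where the failure probability of one block is about $1/B$, and an elementary coin-tossing estimate locates that point.

\appendix

\section{Proofs of Lemma \ref{lem:Q} and Theorem \ref{thm:pt}}

\subsection{The Success Probability}\label{app:Q}

\begin{lem}\label{lem:wendel} {\bf (Wendel's formula.)}
Let $\phi_1,\dots,\phi_s$, $s\ge1$, be linear functionals on a real space of dimension $r$, and let $\sigma_1,\dots,\sigma_s$ be independent fair signs. Let $w$ be the probability that some $h\ne0$ satisfies $\sigma_i\phi_i(h)\ge0$ for all $i$. Then $w\ge P_{r,s}$, with equality if any $r$ of the functionals are linearly independent.
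\end{lem}

\begin{proof}
If $r=0$, both sides are $0$. If $s\le r$, both are $1$, because $(\phi_1,\dots,\phi_s)$ either has a nontrivial kernel or is onto.

For $s>r\ge1$ we induct on $s$. Let $C$ be the set of nonzero $h$ satisfying the first $s-1$ inequalities, and let $H=\ker\phi_s$, so that $\dim H\ge r-1$. If $C$ meets $H$, both choices of $\sigma_s$ admit a solution. If $C$ is nonempty, at least one does. Thus
\[
w\ \ge\ \tfrac12\Pr\{C\ne\emptyset\}+\tfrac12\Pr\{C\cap H\ne\emptyset\}
\ \ge\ \tfrac12P_{r,s-1}+\tfrac12P_{r-1,s-1}=P_{r,s}.
\]
Now assume the independence hypothesis. Then $\phi_1,\dots,\phi_{s-1}$ vanish simultaneously only at $0$, so $C$ is convex. Hence $\phi_s$ has constant sign on $C$ whenever $C$ misses $H$, and the first inequality is an equality. So is the second, since $\dim H=r-1$ and any $r-1$ of $\phi_1,\dots,\phi_{s-1}$ are independent on $H$.
\end{proof}

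\begin{proof}[Proof of Lemma \ref{lem:Q}]
Condition on everything except the binary entries. The objective and the constraints split over blocks, so success is the intersection of $B$ independent events.

Consider one block, with object $x_0$ and null space $L$, of dimension $r$. Let $J$ be the set of its $s=M-\ell$ binary positions, and put $\sigma_i=1-2x_0(i)$ for $i\in J$. The $\ell_1$ norm is linear on the cube. The block therefore fails exactly when some nonzero $h\in L$ satisfies
\[
\sigma_ih(i)\ge0\quad(i\in J),\qquad \sum_{i=1}^M h(i)\le0 .
\]
Any $r$ coordinate functionals are independent on $L$, because a null vector with $r$ zero entries is supported on at most $m$ columns. Dropping the last inequality and using Lemma \ref{lem:wendel}, we see that failure has probability at most $P_{r,s}$.

The substitution $(h,\sigma)\mapsto(-h,-\sigma)$ shows that reversing the last inequality leaves the failure probability unchanged. We may therefore give that inequality an independent fair sign too. Lemma \ref{lem:wendel} then bounds the failure probability below by $P_{r,s+1}$. Multiply over blocks and average.
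\end{proof}

\subsection{The Location of the Transition}\label{app:pt}

By the symmetry between heads and tails in $2r-1$ tosses, $P_{r,2r}=1/2$. We need one estimate beyond this midpoint.

\begin{lem}\label{lem:tail} {\bf (Tail of the waiting time.)}
If the positive integers $r,t$ satisfy $t/\sqrt r\to\infty$ and $t/r\to0$, then $\log P_{r,2r+t}\sim-t^2/(4r)$.
\end{lem}

\begin{proof}
For $u\ge0$ let $p(u)=\Pr\{\tau=2r+u\}=\binom{2r+u-1}{r-1}2^{-2r-u}$. The ratio
\[
R(u)=\frac{p(u+t)}{p(u)}=\prod_{j=u}^{u+t-1}\Bigl(1+\frac{j+2}{2r+j}\Bigr)^{-1}
\]
is nonincreasing in $u$, and $P_{r,2r+t}=\sum_{u\ge0}p(u)R(u)$.

The mean and variance of $\tau$ both equal $2r$. By Chebyshev's inequality, the weights $p(u)$ with $0\le u\le3\sqrt r$ total at least $\frac12-\frac29>\frac14$. Therefore
\[
\tfrac14R(\lfloor3\sqrt r\rfloor)\ \le\ P_{r,2r+t}\ \le\ R(0).
\]
At both ends $u=o(t)$, and every $j$ in the product is $o(r)$. So at both ends
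\[
-\log R(u)\sim\sum_{j=u}^{u+t-1}\frac{j+2}{2r}\sim\frac{t^2}{4r}\to\infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pt}]
By (\ref{eq:Q}), $Q(\ell+1)\le(1-P_{r,M-\ell})^B\le Q(\ell)$, so $Q$ is nonincreasing. Note also that $M-2r=(2\delta-1)M$.

(a) We have $P_{r,2r}=1/2<P_{r,2r-1}$. So (\ref{eq:Q}) gives $Q(\ell)\ge1/2$ for $\ell\le M-2r$ and $Q(\ell)<1/2$ for $\ell\ge M-2r+2$.

(b) Fix $c>0$, and put $t=\lceil2c\sqrt{r\log B}\,\rceil$ and $\ell=M-2r-t$. Since $t=o(M)$, this $\ell$ is eventually nonnegative. By Lemma \ref{lem:tail}, both $P_{r,2r+t}$ and $P_{r,2r+t+1}$ are $B^{-c^2+o(1)}$. Hence
\[
Q(\ell)=\bigl(1-B^{-c^2+o(1)}\bigr)^B,
\]
which tends to $1$ if $c>1$ and to $0$ if $c<1$. By monotonicity,
\[
\ell^*=M-2r-(2+o(1))\sqrt{r\log B}.
\]
Divide by $M$ and use $r/M=1-\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:multi}}\label{app:multi}

The algebra $\cA$ is a vector space over the field $\bC_j=\bR+\bR\,\bi_j$, which contains the $T_j$ distinct powers of $\omega_j$. Suppose a polynomial of degree less than $T_j$, with coefficients in $\cA$, vanishes at all these powers. Counting roots in each coordinate of a $\bC_j$-basis shows that its coefficients are zero.

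Put $h=x-x_0$, and for $k\in\cK$ let
\[
p_k(z_0,\dots,z_{d_e-1})=\sum_b\,(Fh^{(b)})_k\prod_{j<d_e}z_j^{b_j}.
\]
The coefficients of these polynomials are the entries of $A\vc(h)$. Their values on the grid $z_j\in\{1,\omega_j,\dots,\omega_j^{T_j-1}\}$ are the entries of $\Faus(h)$. Applying the previous paragraph to one variable at a time shows that the values all vanish exactly when the coefficients do. So $\vc$ identifies the two feasible sets, and it preserves the objective. \qed

\end{document}
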